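\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\sg}{\sigma}
\newcommand{\z}{\zeta}
\newcommand{\Ord}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[An elementary proof of the cubic topological expansion]
{An elementary proof of the topological expansion in the cubic random matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Bleher and Dea\~no on the
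$1/N^2$ expansion of the free energy in the cubic random matrix model. It covers the
whole subcritical interval, every complex value of the contour parameter, and all
derivatives in the coupling constant. Instead of Riemann--Hilbert analysis or large
deviations, we use the Cauchy formula, the Gauss--Lucas theorem, and a contraction
estimate for the string equations.
\end{abstract}

\keywords{Random matrices, topological expansion, orthogonal polynomials, string
equations, Jacobi matrices.}

\maketitle

\section{Introduction and statement of the main results}

This paper is about the cubic random matrix model of Br\'ezin, Itzykson, Parisi and
Zuber \cite{BIPZ}, in the convergent form studied by Bleher and Dea\~no \cite{BD}. We
show that its topological expansion can be established by elementary means.

Let $\Ga_0$ be the contour that runs from $-\infty$ to $0$ along the real axis and
then along the ray $\arg z=\pi/5$, and let $\Ga_1$ be its complex conjugate. Fix
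$\al\in\C$ and write $\int_\Ga=\al\int_{\Ga_0}+(1-\al)\int_{\Ga_1}$. For $u\ge0$ the
partition function and the free energy are
\begin{equation}\label{ZN}
\begin{aligned}
Z_N(u)&=\int_\Ga\ldots\int_\Ga\prod_{j<k}(z_j-z_k)^2
\prod_{j=1}^N e^{-N(z_j^2/2-uz_j^3)}\,dz_1\ldots dz_N,\\
F_N(u)&=\frac1{N^2}\ln\frac{Z_N(u)}{Z_N(0)}\,.
\end{aligned}
\end{equation}
On the three rays, $\Re z^3\le0$ and $\Re z^2\ge|z|^2\cos\frac{2\pi}5$, so $Z_N$ is
$C^\infty$ on $[0,\infty)$. The logarithm is continued from $F_N(0)=0$.

Take $p$ labeled vertices, each with three half-edges labeled in cyclic order. A
pairing of the $3p$ half-edges defines a $3$-valent ribbon graph, and gluing a disk
into each face produces a closed oriented surface. Let $f^{(2g)}_p$ be the number of
pairings for which this surface is connected and has genus $g$. Our main result is a
new proof of the following theorem, which is \cite[Theorem 1.1]{BD}.

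\begin{theorem}\label{Th1}
Let $u_c=3^{1/4}/18$. For every $g\ge0$, the series
\begin{equation}\label{top2}
F^{(2g)}(u)=\sum_{j=1}^\infty\frac{f^{(2g)}_{2j}u^{2j}}{(2j)!}
\end{equation}
converges in the disk $|u|<u_c$. For any $\al\in\C$ and $0<\ep<u_c$, the function
$Z_N$ has no zeros on $[0,u_c-\ep]$ when $N$ is large, and for all integers $G,m\ge0$,
\begin{equation}\label{top1}
\frac{d^m}{du^m}\bigg(F_N(u)-\sum_{g=0}^{G}\frac{F^{(2g)}(u)}{N^{2g}}\bigg)
=\Ord(N^{-2G-2}),\qquad N\to\infty,
\end{equation}
uniformly for $u\in[0,u_c-\ep]$.
\end{theorem}

In particular, the terms of the expansion are independent of $\al$. The integers
$f^{(2g)}_{2j}$ are called positive in \cite{BD}. More precisely, they are positive for
$j\ge2g-1$ and zero otherwise, see Section \ref{graphs}.

The proof also leads quickly to the coefficients of genus $0$ and $1$.

\begin{theorem}\label{Th2}
For $j\ge1$,
\[
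\frac{f^{(0)}_{2j}}{(2j)!}=\frac{72^j}{3j(j+1)(j+2)}\binom{3j/2}{j},\qquad
\frac{f^{(2)}_{2j}}{(2j)!}=\frac{108^j}{72j}\sum_{m=0}^{j-1}
\binom{j/2+m}{m}\Big(\frac23\Big)^m.
\]
\end{theorem}

The first formula is due to \cite{BIPZ}. The second gives the numbers that are
written in \cite[Theorem 1.3]{BD} as a ${}_3F_2$ function. We do not revisit the
large $j$ asymptotics obtained in \cite{BD}.

The original proof of Theorem \ref{Th1} applies the Deift--Zhou steepest descent
method, with Airy parametrices, to a Riemann--Hilbert problem, and it follows Ercolani
and McLaughlin \cite{EML} for the passage to the free energy. Bleher, Dea\~no and
Yattselev \cite{BDY} extended the Riemann--Hilbert approach to complex couplings. A
second approach, for general one-cut complex potentials on a single contour, is due to
Guionnet, Kozlowski and Little \cite{GKL}. It combines large deviations and the loop
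equations, as in Borot and Guionnet \cite{BG}, with a central limit theorem and a
Fredholm determinant that control the oscillations of the integral. These methods
reach far beyond Theorem \ref{Th1}. Our argument is specific to the cubic model, and
it uses no result of these papers. It has four steps:
\begin{itemize}
\item By the Cauchy formula, integration of polynomials over $\Ga$ is a small
perturbation of integration against a positive weight on an interval. This gives the
existence of the orthogonal polynomials, for any $\al$.
\item Limits of the shifted recurrence coefficients form a two-sided Jacobi matrix
that solves the string equations and obeys a spectral bound. Such a matrix must have
constant entries (Lemma \ref{rigid}). This is the key observation: it identifies the
limit of the recurrence coefficients without any asymptotics of the polynomials or of
the eigenvalue distribution.
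\item Near this limit the string equations are a contraction, which turns the limit
into an expansion to all orders.
\item An exact identity expresses $F_N'(u)$ through three recurrence coefficients.
\end{itemize}

Several ingredients are borrowed. The first step is a version of the restricted range
inequalities of Mhaskar and Saff, see \cite{ST}. The squared eigenfunctions in Lemma
\ref{rigid} come from the theory of the stationary Toda hierarchy, see \cite{BGHT}.
For real weights, the passage from a limit to an expansion by means of the string
equations goes back to M\'at\'e, Nevai and their coauthors, see \cite{BMN}. It was used
for matrix models by Albeverio, Pastur and Shcherbina \cite{APS} and by Shcherbina
\cite{Shc}, whose works are the closest to ours in method. The formal solution of the
string equations is that of \cite{BIZ,BI,BD}. Exact identities of the kind we use are
familiar from the link between the cubic weight and Painlev\'e II, see Magnus
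\cite{Mag}.

Sections \ref{reduction}--\ref{free} carry out the four steps. Section \ref{graphs}
identifies the Taylor coefficients and completes the proof of Theorem \ref{Th1}, and
Section \ref{low} proves Theorem \ref{Th2}. The exact identities are verified in
Appendix \ref{app}.

\section{Reduction to a positive weight on an interval}\label{reduction}

\subsection{Change of variable}
Put
\begin{equation}\label{scale}
x=3uz,\qquad s=9u^2,\qquad h=\frac sN,\qquad W(x)=\frac{x^2}2-\frac{x^3}3\,.
\end{equation}
The weight in \eqref{ZN} becomes $e^{-W(x)/h}$, and the critical value becomes
$s_c=9u_c^2=1/(12\sqrt3)$. We work in the limit $h\to0$. In order to differentiate
our estimates later, we let $h$ vary in the thin complex domain
\[
\Omega=\{h:\ 0<|h|<\tfrac12,\ |\arg h|<|h|^2\}.
\]
We always write $\eta=|h|$, so that $|h^{-1}-\eta^{-1}|\le\eta$ in $\Omega$. For a
polynomial $p$, set
\[
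\langle p\rangle=\int_\Ga p(x)e^{-W(x)/h}dx .
\]
Since $|\arg h|<\frac14<\frac\pi{10}$, the integrand decays faster than exponentially
on the negative axis and in the sectors $\frac\pi5\le|\arg x|\le\frac\pi3$, and
$\langle p\rangle$ is analytic in $h\in\Omega$.

\subsection{The interval}
The equation $q-q^3=8s$ has a multiple root only if $3q^2=1$, which forces $s=\pm s_c$.
Hence its root $q=q(s)$ with $q(0)=1$ is analytic in the disk $|s|<s_c$. Define
\[
b=\frac{1-q}2,\qquad r=\frac{1-q^2}8,\qquad \De=q^2-4r=1-12r=\frac{3q^2-1}2 .
\]
Neither $q$ nor $\De$ vanishes in the disk, and
\begin{equation}\label{planar}
b-b^2=2r,\qquad qr=s.
\end{equation}
For $0\le s<s_c$ we have $1/\sqrt3<q\le1$ and $0\le r<1/12$. Therefore
\begin{equation}\label{c}
b+2\sqrt r<c<1-b,\qquad\text{where}\quad c=\frac12+\frac1{2\sqrt3}\,.
\end{equation}
Let $J_s=[b-2\sqrt r,\,b+2\sqrt r]$. This is the support of the equilibrium measure,
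although we will not need that fact.

\begin{proposition}\label{compare}
Let $0<\sg<s_c$, and let $I\subset(-\infty,c)$ be a compact interval containing
$J_\sg$ in its interior. There is a constant $C=C(\sg,I,\al)$ such that for all small
$h\in\Omega$ and all complex polynomials $p$ of degree at most $2\sg/\eta$,
\[
\Big|\langle p\rangle-\int_I p\,e^{-W/\eta}dx\Big|\le C\eta\int_I|p|\,e^{-W/\eta}dx .
\]
\end{proposition}

\begin{proof}
Evaluate $b,q,r$ at $\sg$, and denote the last integral by $A$. Deform $\Ga_0$ and
$\Ga_1$ to the half-line $(-\infty,1-b]$ followed by the rays $1-b+te^{\pm\pi i/3}$,
$t\ge0$. Let $T$ be the part of the new contours outside $I$. On $I$ we have
$e^{-W/h}=e^{-W/\eta}(1+\Ord(\eta))$, so only the integral over $T$ has to be
estimated.

We use the Joukowski variable: $x=b+y$, $y=\z+\z^*$, where $\z^*=r/\z$ and
$0<|\z|\le\sqrt r$. The circle $|\z|=\sqrt r$ covers $J_\sg$ twice, and
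$\z^*=\bar\z$ there. By \eqref{planar}, $W(x)=W(b)+2ry+\frac q2y^2-\frac13y^3$, which
gives
\[
W(x)=U(\z)+U(\z^*),\qquad
U(\z)=\frac{W(b)+qr}2+r\z+\frac q2\z^2-\frac13\z^3 .
\]
The function
\[
f(\z)=(r-\z^2)\,(\z/\sqrt r)^{\deg p}\,p(x)\,e^{-2U(\z)/\eta}
\]
is entire, and on the circle $|f\,d\z|=r|p|e^{-W/\eta}|dx|$. By the Cauchy formula,
$|f(\z)|\le rA/\big(\pi(\sqrt r-|\z|)\big)$ inside the circle. On $T$ the modulus
$|\z|$ stays away from $\sqrt r$. Since $\deg p\le2\sg/\eta$, we obtain for $x\in T$
that
\begin{equation}\label{BW}
|p\,e^{-W/\eta}|\le CAe^{-\phi/\eta},\qquad
\phi=\Re\big(U(\z^*)-U(\z)\big)+\sg\ln|\z/\z^*|.
\end{equation}

The function $\phi$ vanishes on $J_\sg$. We have
\[
2\sg-\z U'(\z)-\z^*U'(\z^*)=(y-q)(y^2-4r),\qquad \z\frac{dy}{d\z}=-\sqrt{y^2-4r},
\]
where the root behaves like $y$ at infinity. Hence
\[
d\phi=\Re\big[(q-y)\sqrt{y^2-4r}\,dy\big].
\]
Thus $\phi$ strictly increases as $y$ moves from $-2\sqrt r$ to $-\infty$, and as $y$
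moves from $2\sqrt r$ to $q$, which corresponds to $x=1-b$. On the rays
$y=q+te^{\pm\pi i/3}$ we have $(q-y)\,dy=e^{\mp\pi i/3}t\,dt$, while the argument of
the root lies between $0$ and $\pm\pi/3$. So $\phi$ increases there too. Finally,
$\phi\sim|x|^3/3$ at infinity on $T$. It follows that $\phi\ge\kappa(1+|x|^3)$ on $T$
for some $\kappa>0$, and \eqref{BW} yields
\[
\int_T|p\,e^{-W/h}|\,|dx|\le CA\int_Te^{-\phi/\eta+\eta|W|}|dx|
=\Ord\big(Ae^{-\kappa/(2\eta)}\big).\qedhere
\]
\end{proof}

\section{Orthogonal polynomials}\label{OPs}

Let $P_n$ be the monic polynomial of degree $n$ with $\langle x^kP_n\rangle=0$ for
$k<n$, and put
\[
H_n=\langle P_n^2\rangle,\qquad b_n=\frac{\langle xP_n^2\rangle}{H_n},\qquad
r_n=\frac{H_n}{H_{n-1}},\qquad r_0=0.
\]
For $\sg$ and $I$ as in Proposition \ref{compare}, let $p_n$ be the real orthonormal
polynomials in $L^2(I,e^{-W/\eta}dx)$. They satisfy
\[
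xp_n=\hat\ga_{n+1}p_{n+1}+\hat\be_np_n+\hat\ga_np_{n-1},\qquad
\hat\be_n\in I,\quad 0<\hat\ga_n\le\max_I|x|.
\]

\begin{proposition}\label{exist}
For small $h\in\Omega$ and $(n+1)\eta\le\sg$, the polynomial $P_n$ exists, is unique
and is analytic in $h$. Moreover $H_n\ne0$, and uniformly in $n$,
\begin{equation}\label{close}
b_n=\hat\be_n+\Ord(\eta),\qquad r_n=\hat\ga_n^2+\Ord(\eta),
\end{equation}
where $\hat\ga_0=0$.
\end{proposition}

\begin{proof}
Proposition \ref{compare} and the Cauchy--Schwarz inequality give
\[
\langle fg\rangle=\int_Ifg\,e^{-W/\eta}dx+\Ord(\eta\|f\|\,\|g\|),\qquad
\deg(fg)\le2\sg/\eta,
\]
with norms in the above $L^2$ space. So the matrix
$(\langle p_jp_k\rangle)_{j,k\le n}$ differs from the identity by $\Ord(\eta)$ in
operator norm. The linear system $\langle(p_n+v)p_k\rangle=0$, $k<n$, therefore has a
unique solution $v$ of degree less than $n$, and $\|v\|=\Ord(\eta)$. Thus $P_n$ exists
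and is a multiple of $p_n+v$. It is analytic in $h$ by Cramer's rule in the monomial
basis. The remaining claims follow from $\langle(p_n+v)^2\rangle=1+\Ord(\eta)$ and
$\langle x(p_n+v)^2\rangle=\hat\be_n+\Ord(\eta)$.
\end{proof}

The quantities $P_n,b_n,r_n$ do not depend on $\sg$ or $I$, and $\sg<s_c$ is
arbitrary. So we may freely use a few indices beyond $\sg/\eta$. The next proposition
is proved in Appendix \ref{app} by integration by parts.

\begin{proposition}\label{exact}
Let $\sg<s_c$. For small $h\in\Omega$ and $0\le n\le\sg/\eta$, the string equations
\begin{equation}\label{string}
b_n-b_n^2=r_n+r_{n+1},\qquad r_{n+1}(1-b_n-b_{n+1})=(n+1)h
\end{equation}
hold. If $0<s=9u^2\le\sg$, $N$ is large and $h=s/N$, then $Z_N(u)\ne0$ and
\begin{equation}\label{dF}
F_N'(u)=\frac{S_N-s^2}{243\,u^5},\qquad\text{where}\quad S_n=nh\,b_n-r_nr_{n+1}.
\end{equation}
\end{proposition}

\section{String equations and asymptotics of the recurrence coefficients}\label{rec}

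\subsection{The leading term}
We begin with the string equations in which $(n+1)h$ is frozen at a constant $s$.

\begin{lemma}\label{rigid}
Let $s>0$, and let $\be_j,\ga_j$, $j\in\Z$, be bounded real sequences with
\begin{equation}\label{frozen}
\be_j-\be_j^2=\ga_j^2+\ga_{j+1}^2,\qquad \ga_{j+1}^2(1-\be_j-\be_{j+1})=s.
\end{equation}
Suppose that the operator
$(L\psi)_j=\ga_{j+1}\psi_{j+1}+\be_j\psi_j+\ga_j\psi_{j-1}$ on $\ell^2(\Z)$ has its
spectrum in $(-\infty,c)$. Then $\be_j$ is independent of $j$, and $\be_j\le1-c$.
\end{lemma}

\begin{proof}
For $x\in\C$ put $d_j=x+\be_j-1$ and $e_j=\ga_j^2-\frac12(x-x^2)$. By \eqref{frozen},
\begin{equation}\label{squares}
\begin{aligned}
e_{j+1}+e_j&=(x-\be_j)d_j,\\
\ga_{j+1}^2d_{j+1}-\ga_j^2d_{j-1}&=(x-\be_j)(e_{j+1}-e_j).
\end{aligned}
\end{equation}
Since no $\ga_j$ vanishes, a solution of the recursion \eqref{squares} is determined
by $d_0,d_1,e_1$. If $\psi$ is any sequence with $L\psi=x\psi$, then the pair
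$(\psi_j^2,\ \ga_j\psi_{j-1}\psi_j)$ solves the same recursion. To see this, multiply
$\ga_{j+1}\psi_{j+1}+\ga_j\psi_{j-1}=(x-\be_j)\psi_j$ by $\psi_j$ and by
$\ga_{j+1}\psi_{j+1}-\ga_j\psi_{j-1}$. We can choose $\psi_0,\psi_1\in\C$ so that the
initial data of the two solutions agree, provided that $x$ is a zero of
\[
Q(x)=4(e_1^2-\ga_1^2d_0d_1)=(x-x^2)^2+(\text{a polynomial of degree}\le1).
\]
Now $Q''(x)=12x^2-12x+2$ vanishes at $c$. By the Gauss--Lucas theorem, applied twice,
$Q$ has a zero $x$ with $\Re x\ge c$. For this $x$ we obtain a sequence $\psi$ with
\[
L\psi=x\psi,\qquad \psi_j^2=x+\be_j-1\quad(j\in\Z).
\]
In particular $\psi$ is bounded. If we truncate $\psi$ to $|j|\le m$ and apply $L-x$,
the result has at most four nonzero entries, bounded uniformly in $m$. As $L-x$ is
invertible on $\ell^2(\Z)$, the truncations are bounded in $\ell^2(\Z)$. Hence
$\psi\in\ell^2(\Z)$, and so $\psi=0$. This means that $\be_j=1-x$ for all $j$.
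\end{proof}

\begin{proposition}\label{limit}
For every $\sg<s_c$ we have $b_n-b(n\eta)\to0$ as $h\to0$ in $\Omega$, uniformly for
$0\le n\le\sg/\eta$.
\end{proposition}

\begin{proof}
By compactness, it suffices to show that any sequence of pairs $(h,n)$ with $h\to0$
and $n\eta\to s\in[0,s_c)$ has a subsequence along which $b_n\to b(s)$. Apply
Proposition \ref{exist} with a parameter $\sg'\in(s,s_c)$ and an interval $I$.

If $s=0$, then $\sg'$ and $I$ can be chosen so that $I$ lies in any given neighborhood
of $0$. Since $\hat\be_n\in I$, \eqref{close} gives $b_n\to0=b(0)$.

If $s>0$, then $n\to\infty$. Along a subsequence, $\hat\be_{n+j}\to\be_j$ and
$\hat\ga_{n+j}\to\ga_j$ for every $j\in\Z$. By \eqref{close} and \eqref{string}, the
limits satisfy \eqref{frozen}. For a finitely supported sequence $\psi$,
\[
(L\psi,\psi)=\lim\int_Ix\,\Big|\sum_j\psi_jp_{n+j}\Big|^2e^{-W/\eta}dx
\le(\max I)\,\|\psi\|^2,
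\]
and $\max I<c$. By Lemma \ref{rigid}, $\be_j\equiv\be$ with $1-2\be\ge1/\sqrt3$. Then
\eqref{frozen} shows that $1-2\be$ solves $q-q^3=8s$. The only root in
$[1/\sqrt3,\infty)$ is $q(s)$, so $b_n\to\be=b(s)$.
\end{proof}

\subsection{Higher order terms}
We look for a formal series $B(s)=\sum_{k\ge0}B_k(s)h^{2k}$ with $B_0=b$ such that
\begin{equation}\label{formal}
\begin{gathered}
B(s)-B(s)^2-R(s+\tfrac h2)-R(s-\tfrac h2)=0,\\
\text{where}\quad R(s)=\frac{s}{1-B(s+\frac h2)-B(s-\frac h2)}\,.
\end{gathered}
\end{equation}
The left side of the equation is even in $h$, and its constant term vanishes by
\eqref{planar}. For $k\ge1$ its coefficient of $h^{2k}$ is
$(q-4s/q^2)B_k=(\De/q)B_k$ plus a polynomial in $s$, $1/q$, and the functions
$B_0,\dots,B_{k-1}$ and their derivatives. This determines the $B_k$ one after
another. They are analytic in the disk $|s|<s_c$, because $q$ and $\De$ have no zeros
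there.

\begin{proposition}\label{expand}
For every $\sg<s_c$ and $K\ge1$, as $h\to0$ in $\Omega$,
\begin{equation}\label{bexp}
b_n=\sum_{k=0}^{K-1}B_k\big((n+\tfrac12)h\big)h^{2k}+\Ord(\eta^{2K}),
\end{equation}
uniformly for $0\le n\le\sg/\eta$.
\end{proposition}

\begin{proof}
Fix $\sg'\in(\sg,s_c)$ and let $n\eta\le\sg'$. By \eqref{string},
\[
b_n-b_n^2=\frac{nh}{1-b_n-b_{n-1}}+\frac{(n+1)h}{1-b_n-b_{n+1}}\,.
\]
Here and below, terms containing the index $n-1$ are omitted when $n=0$. By
\eqref{formal} and Taylor's theorem, the sum $\tilde b_n$ in \eqref{bexp} satisfies
the same equation with a uniform error $\Ord(\eta^{2K})$. Subtracting, we find for
$\de_n=b_n-\tilde b_n$ that
\[
\de_n=\lambda_n^-(\de_n+\de_{n-1})+\lambda_n^+(\de_n+\de_{n+1})+\Ord(\eta^{2K}),
\]
where
\[
\lambda_n^\pm=\frac{(n+\frac12\pm\frac12)h}
{(1-b_n-\tilde b_n)(1-b_n-b_{n\pm1})(1-\tilde b_n-\tilde b_{n\pm1})}\,.
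\]
By Proposition \ref{limit}, $\lambda_n^\pm=s/q(s)^3+o(1)$ uniformly, with $s=n\eta$.
On $[0,\sg']$ we have $4s/q^3=1-\De/q^2<1$. Hence there is a $\theta<1$ such that, for
small $h$, the numbers $M_n=\max_{j\le n}|\de_j|$ satisfy
\[
M_n\le\theta M_{n+1}+C\eta^{2K},\qquad n\eta\le\sg'.
\]
They are also uniformly bounded. If $n\eta\le\sg$, we can iterate this inequality
$\lfloor(\sg'-\sg)/\eta\rfloor$ times, and we get $M_n=\Ord(\eta^{2K})$.
\end{proof}

\section{Asymptotic expansion of the free energy}\label{free}

\begin{proposition}\label{Fexp}
There are functions $\Phi_k$, analytic in the disk $|u|<u_c$, such that for all
$\ep>0$ and $\ell,m\ge0$, uniformly on $[0,u_c-\ep]$,
\begin{equation}\label{Phi}
\frac{d^m}{du^m}\Big(F_N(u)-\sum_{k<\ell}\frac{\Phi_k(u)}{N^k}\Big)=\Ord(N^{-\ell}).
\end{equation}
\end{proposition}

\begin{proof}
Choose $\sg$ with $9(u_c-\ep)^2<\sg<s_c$. Define functions $E_k$, analytic for
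$|s|<s_c$, by the formal expansion
\[
S(s)=sB(s+\tfrac h2)-R(s)R(s+h)=\sum_{k\ge0}E_k(s)h^k .
\]
By Proposition \ref{expand} and the second string equation,
\[
S_N=\sum_{k<K}E_k(s)h^k+\Ord(\eta^K),\qquad s=Nh,
\]
uniformly for small $h\in\Omega$ with $|s|\le\sg$. With $s=9u^2$, formula \eqref{dF}
becomes
\begin{equation}\label{rem}
F_N'(u)=\sum_{k<K}\frac{\varphi_k(u)}{N^k}+\rho_{K,N}(u),\qquad
\varphi_k(u)=\frac{s^kE_k(s)-\de_{k0}s^2}{243\,u^5}\,.
\end{equation}
The remainder $\rho_{K,N}$ is analytic and of size $\Ord(\eta^K|u|^{-5})$ for complex
$u$ as well, as long as $h=9u^2/N\in\Omega$ and $|9u^2|<\sg$. For large $N$, this
region contains the disk of radius $uh^2/10$ around each real $u\in(0,u_c-\ep]$. At
these points the Cauchy estimates give
\begin{equation}\label{Cauchy}
\rho_{K,N}^{(m)}(u)=\Ord\big(h^Ku^{-5}(uh^2)^{-m}\big)
=\Ord\big(u^{2K-5m-5}N^{2m-K}\big).
\end{equation}

The $\varphi_k$ are analytic for $|u|<u_c$, except that
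$\varphi_0,\varphi_1,\varphi_2$ could have poles at $0$. Take $K=3$ and $m=0$, and
recall that $F_N'$ is continuous at $0$. We see that
$\varphi_0+\varphi_1/N+\varphi_2/N^2$ stays bounded as $u\to0^+$, for every large $N$.
So there are no poles.

Now take $K=\ell+3m+3$ in \eqref{rem} and \eqref{Cauchy}. It follows that the $m$th
derivative of $F_N'-\sum_{k<\ell}\varphi_kN^{-k}$ is $\Ord(N^{-\ell})$ uniformly on
$(0,u_c-\ep]$, and by continuity at $u=0$ too. Since $F_N(0)=0$, the proposition holds
with $\Phi_k(u)=\int_0^u\varphi_k(v)\,dv$.
\end{proof}

\section{Counting 3-valent graphs and proof of Theorem \ref{Th1}}\label{graphs}

It remains to identify the $\Phi_k$, which is the classical computation of \cite{BIZ}.
Differentiate $Z_N$ at $u=0$ and deform $\Ga$ to the real line. Then
$Z_N^{(p)}(0)/Z_N(0)$ is the $p$th moment of $N\Tr M^3$, where $M$ is a Gaussian
Hermitian matrix with $\mathbb E\,M_{ij}M_{kl}=\de_{il}\de_{jk}/N$. Wick's formula
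writes this moment as a sum over the pairings of $3p$ half-edges. Each vertex and each
face contributes a factor $N$, and each edge a factor $N^{-1}$. The weights are
multiplicative over components, so taking the logarithm leaves the connected
pairings. By Euler's formula these have weight $N^{2-2g}$. Thus
\[
\frac{d^pF_N}{du^p}(0)=\sum_{g\ge0}\frac{f_p^{(2g)}}{N^{2g}},\qquad p\ge1,
\]
where the sum is finite, and it is zero for odd $p$. Compare this with \eqref{Phi} at
$u=0$. The Taylor series of $\Phi_k$ vanishes for odd $k$, and that of $\Phi_{2g}$ is
\eqref{top2}. Since the $\Phi_k$ are analytic for $|u|<u_c$, the series \eqref{top2}
converges in this disk, and \eqref{Phi} with $\ell=2G+2$ is \eqref{top1}. This proves
Theorem \ref{Th1}. \qed

\medskip

We add the justification of the remark on positivity. A connected $3$-valent graph of
genus $g$ with $2j$ vertices has $j+2-2g$ faces, so $j\ge2g-1$ is necessary. For
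$g\ge1$, triangulate the standard $4g$-gon by diagonals and glue its sides. The dual
graph has $j=2g-1$. For $g=0$, the planar theta graph has $j=1$. Placing two new
vertices on an edge and doubling the segment between them raises $j$ by one and
preserves the genus. So all $j\ge\max(1,2g-1)$ occur.

\section{Proof of Theorem \ref{Th2}}\label{low}

Identity \eqref{tele} below uses only the string equations, so it holds for the formal
series too: $S(s+\frac h2)-S(s-\frac h2)=hB(s)$. Hence $E_0'=b$ and
$E_2'=B_1-b''/24$, where primes denote $d/ds$. Also $E_0(0)=E_2(0)=0$, because
$\varphi_0$ and $\varphi_2$ have no poles. From \eqref{planar} we get $b'=2/\De$ and
$r'=q/\De$, and the coefficient of $h^2$ in \eqref{formal} gives
\[
B_1=\frac{2rb''+qr''}{4\De}=\frac{2q}{\De^4}\,.
\]
Therefore $E_2'=q(2-\De)/\De^4$, that is, $E_2=r/\De^2$. By \eqref{rem},
\[
\frac{dF^{(0)}}{ds}=\frac{E_0-s^2}{6s^3},\qquad
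\frac{dF^{(2)}}{dr}=\frac{E_2}{6s\,r'}=\frac1{6(1-8r)(1-12r)}\,.
\]
Since $r=s(1-8r)^{-1/2}$ and $db/dr=2(1-8r)^{-1/2}$, Lagrange inversion yields
\[
\begin{aligned}
{}[s^j]F^{(0)}&=\frac{[s^{j+1}]\,b}{6j(j+2)}
=\frac{[r^j]\,(1-8r)^{-1-j/2}}{3j(j+1)(j+2)},\\
{}[s^j]F^{(2)}&=\frac1{6j}\,[r^{j-1}]\,\frac{(1-8r)^{-1-j/2}}{1-12r}\,.
\end{aligned}
\]
The theorem follows from $[r^m](1-8r)^{-1-j/2}=8^m\binom{j/2+m}{m}$ and $s=9u^2$. \qed

\appendix

\section{Proof of Proposition \ref{exact}}\label{app}

Since the $H_n$ are nonzero, orthogonality gives the recurrence relation
$xP_n=P_{n+1}+b_nP_n+r_nP_{n-1}$. Integration by parts gives
\begin{equation}\label{parts}
\langle(x-x^2)f\rangle=h\langle f'\rangle
\end{equation}
for every polynomial $f$. For $f=P_n^2$ and $f=P_nP_{n+1}$ this reads
\[
(b_n-b_n^2-r_n-r_{n+1})H_n=0,\qquad (1-b_n-b_{n+1})H_{n+1}=(n+1)hH_n,
\]
which is \eqref{string}. The difference of two consecutive instances of the first
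string equation is $r_{n+2}-r_n=(b_{n+1}-b_n)(1-b_n-b_{n+1})$. Multiplying by
$r_{n+1}$, we get $r_{n+1}(r_{n+2}-r_n)=(n+1)h(b_{n+1}-b_n)$, that is,
\begin{equation}\label{tele}
S_{n+1}-S_n=hb_n .
\end{equation}
As $S_0=0$, it follows that $S_N=h\sum_{n<N}b_n$.

Next, $\partial_hP_n$ has degree less than $n$, so
$h^2\partial_hH_n=\langle WP_n^2\rangle$. Write $6W=(2x-1)(x-x^2)+x$ and apply
\eqref{parts} to $f=(2x-1)P_n^2$. The result is
\begin{equation}\label{dH}
6h^2\,\partial_h\ln H_n=2(2n+1)h+b_n .
\end{equation}
Finally, make the substitution \eqref{scale} in \eqref{ZN}, write the Vandermonde
determinant as $\det P_{j-1}(x_k)$, and use orthogonality:
\[
Z_N(u)=N!\,s^{-N^2/2}\prod_{n<N}H_n\ne0,\qquad h=\frac sN .
\]
Summing \eqref{dH} over $n<N$, we obtain
\[
\frac{dF_N}{ds}=-\frac1{2s}+\frac{2N^2h+S_N/h}{6N^3h^2}=\frac{S_N-s^2}{6s^3}\,.
\]
Since $s=9u^2$, this is \eqref{dF}. \qed

\end{document}
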